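\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\let\le\leqslant
\let\ge\geqslant

\title{The polynomial Gyárfás--Sumner conjecture for intersections of chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for each forest $F$ and each positive integer $d$, the graphs that are intersections of $d$ chordal graphs and have no induced copy of $F$ are polynomially $\chi$-bounded.
\end{abstract}

\section{Introduction}

As usual, $\chi(G)$ is the chromatic number of a graph $G$ and $\omega(G)$ is its clique number. A class is \emph{$\chi$-bounded} when $\chi$ is at most some function of $\omega$ throughout the class, and \emph{polynomially $\chi$-bounded} when a polynomial will do. A graph is \emph{$F$-free} if none of its induced subgraphs is isomorphic to $F$.

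Gyárfás~\cite{gy75} and Sumner~\cite{sumner} conjectured that the $F$-free graphs are $\chi$-bounded whenever $F$ is a forest. The polynomial version of their conjecture asks for a polynomial bound. One way to approach these problems is to allow every forest but restrict the host graph. Rödl's theorem (see~\cite{kr}) does this for graphs with no induced $K_{s,s}$, and Scott, Seymour and Spirkl~\cite{sss} made its bound polynomial. Davies and Yuditsky~\cite{dy} obtained a polynomial bound for graphs of bounded boxicity, that is, for intersections of boundedly many interval graphs. Here the intersection of graphs on a common vertex set consists of the edges that they all share.

The \emph{chordality} of a graph is the least $d$ for which it is an intersection of $d$ chordal graphs~\cite{ms}. Chordality is at most boxicity, and it can be far smaller. Every split graph has chordality one and every bipartite graph has chordality at most two, although both classes have unbounded boxicity and unbounded VC-dimension. Gyárfás~\cite{gy87} asked whether chordality two is already enough for $\chi$-boundedness. It is not, by a result of Felsner, Joret, Micek, Trotter and Wiechert~\cite{fjmtw} on Burling graphs; see Chaniotis, Miraftab and Spirkl~\cite{cms}, who also study $\chi$-bounded subclasses. We prove that excluding any forest restores $\chi$-boundedness, for every value of the chordality and with a polynomial bound.

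\begin{theorem}\label{main}
Let $F$ be a forest and let $d$ be a positive integer. Then the $F$-free graphs of chordality at most $d$ are polynomially $\chi$-bounded.
\end{theorem}

To our knowledge, no bound of any kind had been published for general $F$, even when $d=2$. The bound that we obtain is also polynomial in $|V(F)|$ when $d$ and the radii of the components of $F$ are bounded.

Chordality never exceeds chromatic number~\cite{ms}. Indeed, for each colour class, adding all edges between vertices outside the class gives a split graph, and the original graph is the intersection of these split graphs. So Theorem~\ref{main} also gives an equivalent form of the full conjecture.

\begin{corollary}
For every forest $F$, the $F$-free graphs are $\chi$-bounded if and only if their chordality is bounded by a function of their clique number.
\end{corollary}

For unrestricted host graphs, the trees known to satisfy the conjecture include those of radius two~\cite{kp} and subdivided stars~\cite{scott}. Nguyen~\cite{nguyen} recently proved a polynomial bound for $P_5$-free graphs, and Huang, Zhou and Zhou~\cite{hzz} proved a quasi-polynomial bound for $P_6$-free graphs. For every forest and fixed clique number, Bierbaumer and Bucić~\cite{bb} bounded the chromatic number by a polylogarithmic function of the number of vertices. The conjecture is also known for string graphs~\cite{css} and for nearly full set-defined classes~\cite{abhsz}. None of these results covers Theorem~\ref{main}.

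Our strategy comes from Davies and Yuditsky~\cite{dy}. They sort the edges by intersection pattern into acyclic directed graphs, and peel off sets of small chromatic number to obtain a grading. Inside the grading they find a tree whose directed paths are induced, by passing to a longer arc whenever a chord appears. Finally they use the geometry to separate different branches.

Two of the facts behind their argument fail once intervals are replaced by subtrees of a tree. First, their directed graphs are \emph{modest}: an arc joining the ends of a directed path forces the path to be a clique. Ours need not be. Second, for boxes the descendants of two disjoint siblings are automatically disjoint, and for subtrees they are not. The second difficulty is handled by a greedy choice of the kind familiar from Rödl's theorem. The first needs a new argument. We grow the tree upwards, one level at a time, and rebuild the grading after each level. A deep tree in the current grading then either contains the forbidden tree or supplies a new root for the tree that we are growing.

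Section~\ref{sec:direct} carries this out for abstract directed graphs. Section~\ref{sec:chordal} applies it to intersections of chordal graphs and proves Theorem~\ref{main}. Section~\ref{sec:open} lists some questions.

\section{Directed graphs}\label{sec:direct}

The goal of this section is Lemma~\ref{partition}, which partitions a graph with a forbidden induced tree into polynomially many sets of a simple kind. Throughout the section we fix
\begin{itemize}
\item a graph $G$ with $\omega=\omega(G)\ge 2$,
\item an acyclic directed graph $\vec D$ on $V(G)$ whose arcs all join vertices adjacent in $G$, and
\item a graph $H$ on $V(G)$ that contains $G$ and has no induced cycle of length four.
\end{itemize}
We write $u\to v$ when $\vec D$ has an arc from $u$ to $v$. A set of vertices is \emph{spread} if it is independent in $H$.

In a rooted tree, each node counts as its own ancestor and descendant. Two nodes are \emph{incomparable} if neither is an ancestor of the other. The \emph{depth} of a node is its distance from the root, and the \emph{height} of the tree is the largest depth.

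A \emph{$k$-bush of height $s$} is a finite rooted tree $B$ with all leaves at depth $s$, together with a map $\varphi\colon V(B)\to V(G)$, such that every non-leaf node $x$ satisfies the following. It has at least $k$ children, and $\varphi$ maps these children injectively onto a spread set of out-neighbours of $\varphi(x)$. We do not require $\varphi$ to be injective on all of $B$. The bush lies \emph{in} a set $X$ if $\varphi(V(B))\subseteq X$. A \emph{branch} is a path of $B$ from the root to a leaf. As $\vec D$ is acyclic, the image of a branch is a directed path.

We start with three simple lemmas. The first is the usual pigeonhole principle for trees.

\begin{lemma}\label{majority}
If the branches of an $mk$-bush are coloured with $m$ colours, then some subtree with the same root and height is a $k$-bush whose branches all have the same colour.
\end{lemma}

\begin{proof}
Label each leaf with the colour of its branch. Working towards the root, give each other node a label carried by at least $k$ of its children. Keep the nodes whose ancestors all have the same label as the root.
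\end{proof}

The next lemma separates different branches. It is the only place where we use that $H$ has no induced four-cycle.

\begin{lemma}\label{separate}
Let $B$ be a $k$-bush of height $s$, and let $R$ be a rooted tree with at most $k$ nodes and height at most $s$. Then $B$ contains a copy of $R$, rooted at the root of $B$, in which any two incomparable nodes have images that are distinct and non-adjacent in $H$.
\end{lemma}

\begin{proof}
We build the copy from the root downwards, always choosing all the children of a node at the same time. Suppose that $q$ nodes have been chosen, that they satisfy the conclusion, and that we must now choose the children of $y$.

Let $u$ be a chosen node that is not an ancestor of $y$. No child of $y$ has been chosen yet, so $u$ and $y$ are incomparable. Hence $\varphi(u)$ and $\varphi(y)$ are distinct and non-adjacent in $H$. In particular, no child of $y$ in $B$ has image $\varphi(u)$. Moreover, at most one child of $y$ has an image adjacent to $\varphi(u)$ in $H$, since two such images would form an induced four-cycle of $H$ with $\varphi(y)$ and $\varphi(u)$.

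Discard this child, if it exists, for each such $u$. At least $k-q\ge |V(R)|-q$ children of $y$ remain, which is as many as we could need. Their images form a spread set, so any selection of them preserves the conclusion.
\end{proof}

\begin{lemma}\label{longpath}
Let $r\ge 0$, and let $v_0v_1\cdots v_q$ be a path of $G$ with at least $\omega^r$ vertices. Suppose that each $v_b$ has at most $\omega-1$ neighbours among $v_0,\dots,v_{b-1}$. Then there are indices $a_0<\dots<a_r=q$ such that $v_{a_0}\cdots v_{a_r}$ is an induced path of $G$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $r\ge1$, and cut $v_0\cdots v_{q-1}$ immediately after each neighbour of $v_q$. Since $v_{q-1}$ is such a neighbour, this gives at most $\omega-1$ subpaths, and in each of them the last vertex is the only neighbour of $v_q$. One of the subpaths has at least $(\omega^r-1)/(\omega-1)\ge\omega^{r-1}$ vertices. Apply the inductive hypothesis to it, and append $v_q$.
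\end{proof}

We now describe our substitute for modesty. Suppose that some of the directed paths $x\to y\to z$ are designated as \emph{escapes}. We call this choice \emph{admissible} if every directed path $v_0\cdots v_q$ of $\vec D$ has the following two properties.
\begin{itemize}
\item[(E1)] If $v_{b-1}v_bv_{b+1}$ is an escape for every $0<b<q$, then $v_0\cdots v_q$ is an induced path of $G$.
\item[(E2)] If there are no indices $a<b<q$ such that $v_a\to v_b$ and $v_av_bv_{b+1}$ is an escape, then each $v_b$ has at most $\omega-1$ neighbours in $G$ among $v_0,\dots,v_{b-1}$.
\end{itemize}
A bush is \emph{escaping} if every three consecutive nodes of a branch are mapped to an escape. A set $X\subseteq V(G)$ is \emph{$K$-thin} if no vertex of $X$ has a spread set of $K$ out-neighbours in $X$. Note that subsets of $K$-thin sets are $K$-thin.

\begin{lemma}\label{partition}
Let $T$ be a rooted tree with $n$ nodes and height $h\ge1$, and let $K=n\,\omega^{h(h-1)(h+2)}$. If $G$ is $T$-free and there is an admissible choice of escapes, then $V(G)$ can be partitioned into at most $\omega^{h(h-1)}$ sets that are $K$-thin.
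\end{lemma}

\begin{proof}
Let $L=\omega^h$, and let $k_s=nL^{(h+2)(h-s)}$ for $1\le s\le h$. Thus $k_1=K$ and $k_h=n$. We prove the following statement for $s=1,\dots,h$.
\begin{quote}
$(\ast_s)$ If there is no escaping $k_s$-bush of height $s$ in a set $X\subseteq V(G)$, then $X$ can be partitioned into at most $L^{s-1}$ sets that are $K$-thin.
\end{quote}
This suffices. Indeed, suppose that there were an escaping $n$-bush of height $h$, and take the copy of $T$ in it given by Lemma~\ref{separate}. Incomparable nodes of the copy have distinct images that are non-adjacent in $H$, and so also in $G$. Comparable nodes lie on a common branch, whose image is an induced path by (E1). So $G$ would contain an induced copy of $T$. Hence $(\ast_h)$ applies to $X=V(G)$ and gives the lemma.

Every bush of height one is escaping, so $(\ast_1)$ is just the definition of a $K$-thin set. Now let $1\le s<h$ and assume $(\ast_s)$. Call a bush \emph{good} if it is an escaping $k_s$-bush of height $s$. Let $X$ be a set in which there is no escaping $k_{s+1}$-bush of height $s+1$.

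\medskip\noindent\emph{The grading.}
Let $X_0=X$. For $g\ge0$, let $X_{g+1}$ be the set of images of the roots of the good bushes in $X_g$. Then $X_0\supseteq X_1\supseteq\cdots$, and there is no good bush in $X_g\setminus X_{g+1}$. By $(\ast_s)$, each of these differences can be partitioned into at most $L^{s-1}$ sets that are $K$-thin. If $X_L=\emptyset$, then $(\ast_{s+1})$ follows for $X$. So we suppose that $X_L\ne\emptyset$ and look for a contradiction.

We construct a $k_s$-bush $B$ of height $L$ in which each node of depth $g$ is mapped into $X_{L-g}$. Map the root to any vertex of $X_L$. For a node $z$ of depth $g<L$, choose a good bush $B_z$ in $X_{L-g-1}$ whose root has image $\varphi(z)$. Take the children of the root of $B_z$, with their images, as the children of $z$ in $B$. Only the first level of $B_z$ is used in $B$, but we keep the whole of $B_z$ for later.

\medskip\noindent\emph{Colouring the branches.}
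Consider a branch of $B$, with image $v_0\cdots v_L$. If there are indices $a<b<L$ such that $v_a\to v_b$ and $v_av_bv_{b+1}$ is an escape, then colour the branch with one such pair $(a,b)$. Otherwise, (E2) and Lemma~\ref{longpath} give indices $a_0<\dots<a_h$ such that $v_{a_0}\cdots v_{a_h}$ is an induced path of $G$. In this case colour the branch with one such sequence $(a_0,\dots,a_h)$.

Since $h\ge2$, the number of colours is at most
\[
\binom L2+\binom{L+1}{h+1}\le \frac{L^2}{2}+\frac{(L+1)L^h}{6}\le L^{h+1}.
\]
As $k_s=L^{h+1}\cdot Lk_{s+1}$, Lemma~\ref{majority} gives an $Lk_{s+1}$-bush $B'\subseteq B$ of height $L$ whose branches all have the same colour. There are two cases.

\medskip\noindent\emph{Case 1: the colour is a sequence $(a_0,\dots,a_h)$.}
For each $0\le \ell<h$, replace every edge of $T$ between depths $\ell$ and $\ell+1$ by a path of length $a_{\ell+1}-a_\ell$. The resulting rooted tree $R$ has height $a_h-a_0$ and at most $Ln\le Lk_{s+1}$ nodes. Apply Lemma~\ref{separate} to $R$ and to the bush formed by a node of $B'$ of depth $a_0$ and its descendants in $B'$.

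In the resulting copy of $R$, a node of $T$ of depth $\ell$ is placed at depth $a_\ell$ of $B'$. Two incomparable nodes of $T$ have distinct images that are non-adjacent in $G$. Two comparable nodes of $T$ lie on a common branch of $B'$. By the colour of that branch, their images are adjacent exactly when their depths in $T$ differ by one. So $G$ has an induced copy of $T$, a contradiction.

\medskip\noindent\emph{Case 2: the colour is a pair $(a,b)$.}
Let $p$ be a node of $B'$ of depth $a$. Let $R$ consist of $k_{s+1}$ paths of length $b-a$ that start at a common root and are otherwise disjoint. Then $R$ has at most $Lk_{s+1}$ nodes. Apply Lemma~\ref{separate} to $R$ and to the bush formed by $p$ and its descendants in $B'$. The leaves of the copy form a set $Z$ of $k_{s+1}$ descendants of $p$, all at depth $b$, whose images are distinct and form a spread set.

By the colour of the branches, $\varphi(p)\to\varphi(z)$ for every $z\in Z$. For the same reason, $\varphi(p)\varphi(z)\varphi(w)$ is an escape whenever $z\in Z$ and $w$ is a child of $z$ in $B'$.

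Form a new bush with root $p$, whose children are the nodes of $Z$. Below each $z\in Z$, attach the part of $B_z$ that consists of the children of $z$ in $B'$ and all their descendants in $B_z$. This bush lies in $X$ and has height $s+1$, and each of its non-leaf nodes has at least $k_{s+1}$ children. The first three nodes of any branch are mapped to an escape by the previous paragraph. All later triples of consecutive nodes are mapped to escapes because $B_z$ is escaping. So there is an escaping $k_{s+1}$-bush of height $s+1$ in $X$, again a contradiction.

\medskip
This proves $(\ast_{s+1})$, and with it the lemma.
\end{proof}

\section{Intersections of chordal graphs}\label{sec:chordal}

We use two classical facts about chordal graphs. They are exactly the intersection graphs of subtrees of a tree~\cite{gavril}. Also, the vertex set of a chordal graph with independence number $\alpha$ can be partitioned into $\alpha$ cliques (see~\cite{golumbic}).

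Let $G$ be the intersection of chordal graphs $G_1,\dots,G_d$, and write $[d]=\{1,\dots,d\}$. For each $i\in[d]$, represent $G_i$ by non-empty subtrees $S_i(v)$, for $v\in V(G)$, of a rooted tree. The \emph{top} $t_i(v)$ is the node of $S_i(v)$ closest to the root.

We may assume that, for each $i$, the tops are distinct. To arrange this, first add a new root that lies in none of the subtrees. If several subtrees have the same top $x$, subdivide the edge from $x$ to its parent once for each of them. Extend these subtrees upwards so that they end at different new nodes, and add all the new nodes to each subtree that contained the subdivided edge. Every subtree containing a new node also contains $x$, so the intersection graph does not change.

The following two observations are immediate.
\begin{itemize}
\item[(S1)] If two subtrees meet, then one of them contains the top of the other.
\item[(S2)] If the top of a subtree $S$ is an ancestor of a node $x$, and $S$ contains a descendant of $x$, then $x\in S$.
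\end{itemize}

For $I\subseteq[d]$, let $\vec D_I$ be the directed graph on $V(G)$ with an arc $u\to v$ whenever $u\ne v$ and
\[
t_i(v)\in S_i(u)\ \text{ for all } i\in I,
\qquad
t_j(u)\in S_j(v)\ \text{ for all } j\in[d]\setminus I.
\]
The sets $I$ play the role of the intersection patterns in~\cite{dy}. Each arc of $\vec D_I$ joins vertices adjacent in $G$. Conversely, by (S1), each neighbour of a vertex $u$ in $G$ is an out-neighbour of $u$ in $\vec D_I$ for some $I$. Along a directed path of $\vec D_I$, the tops move strictly away from the root in each coordinate $i\in I$, and strictly towards the root in each coordinate $j\notin I$. In particular, $\vec D_I$ is acyclic.

Declare a directed path $x\to y\to z$ of $\vec D_I$ to be an \emph{escape} if $t_j(x)\notin S_j(z)$ for some $j\in[d]\setminus I$.

\begin{lemma}\label{admissible}
For every $I\subseteq[d]$, this choice of escapes in $\vec D_I$ is admissible.
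\end{lemma}

\begin{proof}
Let $v_0\cdots v_q$ be a directed path of $\vec D_I$.

For (E1), let $0\le a\le b-2$ and $b\le q$. As $v_{b-2}v_{b-1}v_b$ is an escape, there is some $j\notin I$ with $t_j(v_{b-2})\notin S_j(v_b)$. The node $t_j(v_b)$ is an ancestor of $t_j(v_{b-2})$, so by (S2), $S_j(v_b)$ contains no descendant of $t_j(v_{b-2})$. But $t_j(v_{b-2})$ is an ancestor of $t_j(v_a)$, and hence of every node of $S_j(v_a)$. Therefore $S_j(v_a)$ and $S_j(v_b)$ are disjoint, and $v_a$ is not adjacent to $v_b$.

Now assume the hypothesis of (E2). We claim that if $a<b$ and $v_a$ is adjacent to $v_b$ in $G$, then $v_a\to v_c$ for every $c$ with $a<c\le b$. For each $i\in I$, the subtree $S_i(v_a)$ meets $S_i(v_b)$, and so it contains a descendant of $t_i(v_b)$. By (S2),
\begin{equation}\label{cover}
t_i(v_c)\in S_i(v_a)\qquad\text{for all } i\in I \text{ and } a<c\le b.
\end{equation}
We proceed by induction on $c$, starting from $v_a\to v_{a+1}$. Suppose that $v_a\to v_c$ with $c<b$. By hypothesis $v_av_cv_{c+1}$ is not an escape, so $t_j(v_a)\in S_j(v_{c+1})$ for all $j\notin I$. Together with~\eqref{cover}, this gives $v_a\to v_{c+1}$, and the claim follows.

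By the claim, any two neighbours of $v_b$ among $v_0,\dots,v_{b-1}$ are adjacent. These neighbours therefore form a clique with $v_b$, and there are at most $\omega(G)-1$ of them.
\end{proof}

For $I\subseteq[d]$ and $i\in I$, call a set $X\subseteq V(G)$ \emph{$(I,i,K)$-thin} if it is $K$-thin with respect to $\vec D=\vec D_I$ and $H=G_i$. Sets that are thin in all of these senses are easy to colour.

\begin{lemma}\label{thin}
If $X$ is $(I,i,K)$-thin for every $I\subseteq[d]$ and every $i\in I$, then $\chi(G[X])\le K^d\omega(G)$.
\end{lemma}

\begin{proof}
Fix $u\in X$ and $I\subseteq[d]$, and let $Y$ be the set of out-neighbours of $u$ in $\vec D_I$ that lie in $X$. For $j\notin I$, the set $Y$ is a clique of $G_j$, because $t_j(u)\in S_j(y)$ for all $y\in Y$. For $i\in I$, the chordal graph $G_i[Y]$ has no independent set of size $K$, so $Y$ can be partitioned into at most $K-1$ cliques of $G_i$.

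The common refinement of these partitions divides $Y$ into at most $(K-1)^{|I|}$ cliques of $G$. Each of them remains a clique when $u$ is added, and so has at most $\omega(G)-1$ vertices. Summing over $I$, the degree of $u$ in $G[X]$ is at most
\[
\sum_{I\subseteq[d]}(K-1)^{|I|}\,(\omega(G)-1)=K^d(\omega(G)-1).
\]
A greedy colouring now uses at most $K^d(\omega(G)-1)+1\le K^d\omega(G)$ colours.
\end{proof}

Every forest is an induced subgraph of a tree with at least two vertices: add a new vertex with one neighbour in each component. So Theorem~\ref{main} follows from the next statement, which gives an explicit bound.

\begin{theorem}\label{explicit}
Let $T$ be a tree with $n\ge2$ vertices and radius $h$. Then every $T$-free graph $G$ of chordality at most $d$ satisfies
\[
\chi(G)\le n^d\,\omega(G)^{\,1+dh(h-1)(2^{d-1}+h+2)}.
\]
\end{theorem}

\begin{proof}
Write $\omega=\omega(G)$. We may assume that $\omega\ge2$. Root $T$ at a central vertex, so that its height is $h$, and let $K=n\,\omega^{h(h-1)(h+2)}$.

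Consider one of the $d2^{d-1}$ pairs $(I,i)$ with $i\in I\subseteq[d]$. The graph $G_i$ contains $G$, and it has no induced four-cycle because it is chordal. By Lemma~\ref{admissible}, we may apply Lemma~\ref{partition} with $\vec D=\vec D_I$ and $H=G_i$. This partitions $V(G)$ into at most $\omega^{h(h-1)}$ sets that are $(I,i,K)$-thin.

Take the common refinement of these partitions over all pairs $(I,i)$. It has at most $\omega^{h(h-1)d2^{d-1}}$ parts, and each part is $(I,i,K)$-thin for every pair. Colouring the parts with disjoint sets of colours, Lemma~\ref{thin} gives
\[
\chi(G)\le \omega^{h(h-1)d2^{d-1}}\cdot K^d\omega
= n^d\,\omega^{\,1+dh(h-1)(2^{d-1}+h+2)}.\qedhere
\]
\end{proof}

\section{Open problems}\label{sec:open}

Chordal graphs have no induced $K_{2,2}$. A positive answer to the following question would therefore contain both Theorem~\ref{main} and the theorem of Scott, Seymour and Spirkl~\cite{sss}.

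\begin{problem}
Fix a forest $F$ and positive integers $d$ and $s$. Are the $F$-free graphs that are intersections of $d$ graphs with no induced $K_{s,s}$ polynomially $\chi$-bounded?
\end{problem}

We do not know the answer even for $s=2$. In that case Lemma~\ref{separate} still applies, and the main difficulty is to find a replacement for the escapes.

The exponent in Theorem~\ref{explicit} grows with the radius of the tree. Some of this growth comes from the long paths needed in Lemma~\ref{longpath}, and it may be avoidable.

\begin{problem}
Is there, for each $d$, a constant $c_d$ such that for every forest $F$, the $F$-free graphs of chordality at most $d$ satisfy $\chi=O_{F,d}(\omega^{c_d})$? Can one take $c_d=1$?
\end{problem}

\end{document}
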